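# A short proof of the Kang–Lee theorem on higher level Young walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Lee realized the highest weight crystals $B(\lambda)$ of six families of quantum affine algebras, at every level, by reduced proper Young walls. We give a short and complete proof. Properness of two adjacent columns is a system of linear inequalities. Along a pair of $i$-strings this system collapses to the single condition $\min(\varphi_i,\varepsilon_i)\ge m$, and the theorem follows formally.

## 1. Introduction

Let $\mathfrak g$ be of type $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$, and let $\lambda$ be a dominant integral weight of level $l\ge1$. Write $\mathcal Z(\lambda)$ for the set of proper Young walls built on the ground-state wall, $\mathcal Y(\lambda)$ for the subset of reduced walls, and $\mathcal P(\lambda)$ for the crystal of $\lambda$-paths. Reading each column of a wall as an element of a perfect crystal defines a map $\Phi$ from walls to paths. All definitions are recalled in §2.

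**Theorem** (Kang–Lee [KL, Theorem 6.2]). *The set $\mathcal Y(\lambda)\cup\{0\}$ is stable under the Kashiwara operators, and $\Phi:\mathcal Y(\lambda)\to\mathcal P(\lambda)$ is an isomorphism of $U_q(\mathfrak g)$-crystals. Hence $\mathcal Y(\lambda)\cong B(\lambda)$.*

References to [KL] are to the arXiv version. Three clauses in its definitions cannot be taken literally. In §2.5 we say how we read them and why.

**Previous work.** Level one is due to Kang [K1] and, for $C_n^{(1)}$, to Hong, Kang and Lee [HKL]. For $A_n^{(1)}$ at higher level there are closely related models of Jimbo, Misra, Miwa and Okado [JMMO] and of Tingley [T]. The construction of [KL] is continued in [L, KL2].

The only proof of the full theorem that I know is that of [KL]. It compares wall signatures with path signatures for each shape of a pair of columns. For $B_n^{(1)}$ there are $4+16+16$ cases, subdivided by the relative height of the columns. Nine of them are tabulated, and the other cases and the other five types are left to the reader. The identification of columns with the perfect crystal is a further case check, of which one instance is shown.

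Later work changes the model. Fan, Han, Kang and Kim [FHKK], citing the complexity of [KL], use different blocks and define the operators by the tensor product rule. In [K2, HJKL], reduced walls are defined by means of an energy function, in the spirit of [KMPY]. Han [H] proves closed formulas for the energy at all levels and leaves their connection with higher level walls for future work.

**What is new.** We keep the walls and operators of Kang and Lee, and replace their analysis of pairs of columns by one *threshold lemma* (Lemma 2). Its proof is a short substitution in linear inequalities, with no cases according to shape or relative height. It yields both the agreement of signatures and the stability of $\mathcal Y(\lambda)$. It also gives the decomposition of $\mathcal Z(\lambda)$ at every level.

We use no result of [KL] and no energy function. Beyond basic crystal theory, the only input is the path realization for the standard perfect crystals (§2.1), which [KL] also assumes. Two devices are borrowed: the periodic extension of layers, from type $A$ [JMMO, T], and the passage between types by squaring operators, from Kashiwara's similarity of crystals [Ka].

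## 2. Definitions

We write A, B, D for $A_n^{(1)}$, $B_n^{(1)}$, $D_{n+1}^{(2)}$. The other three types are obtained from these in §2.4. Put $a_+=\max(a,0)$.

### 2.1. Paths

The perfect crystal $\mathcal B$ of level $l$ consists of tuples of nonnegative integers with sum $l$ [KMN2, KKM, KMOTU]. The notation $u\to v$ means "lower $u$ by one and raise $v$ by one"; the result is $0$ if $u=0$. The operator $\tilde e_i$ is the partial inverse of $\tilde f_i$.

In type A the coordinates are $x_i$ for $i\in\mathbb Z/(n+1)$, and $\tilde f_i$ is $x_{i-1}\to x_i$. In types B and D they are $x_1,\dots,x_n,\bar x_1,\dots,\bar x_n$ and $x_0\in\{0,1\}$, with one more coordinate $x_*$ in type D. The operators are as follows.

| Operator | Condition | If it holds | Otherwise |
|---|---|---|---|
| $\tilde f_i$, $1\le i<n$ | $\bar x_{i+1}>x_{i+1}$ | $\bar x_{i+1}\to\bar x_i$ | $x_i\to x_{i+1}$ |
| $\tilde f_n$ | $x_0=1$ | $x_0\to\bar x_n$ | $x_n\to x_0$ |
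| $\tilde f_0$, type B | $\bar x_2>x_2$ | $\bar x_2\to x_1$ | $\bar x_1\to x_2$ |
| $\tilde f_0$, type D | $\bar x_1>x_1$ | $\bar x_1\to x_*$ | $x_*\to x_1$ |

Put $\lambda_i=\lambda(h_i)$. The ground-state path $(b_k)_{k\ge0}$ is uniquely determined by $\varphi_i(b_0)=\lambda_i$ and $\varphi_i(b_{k+1})=\varepsilon_i(b_k)$ for all $i,k$. In type A, $b_0$ has $x_{i-1}=\lambda_i$. In types B and D it has
$$x_i=\bar x_i=\lambda_i\ \ (1\le i<n),\qquad x_n=\bar x_n=\lfloor\lambda_n/2\rfloor,\qquad x_0=\lambda_n\bmod 2,$$
except that $\bar x_1=\lambda_0$ in type B. In type D, $x_*=\lambda_0$.

The set $\mathcal P(\lambda)$ consists of the sequences $(p_k)_{k\ge 0}$ in $\mathcal B$ with $p_k=b_k$ for $k\gg0$. For large $K$ form the word
$$J_K\cdots J_1J_0\,0^{\varphi_i(p_0)},\qquad J_k=0^{\varphi_i(p_{k+1})}1^{\varepsilon_i(p_k)}. \tag{1}$$
The *signature rule* is to cancel adjacent pairs $01$ as long as possible. Then $\tilde f_i$ acts on the factor owning the leftmost surviving $0$, and $\tilde e_i$ on the factor owning the rightmost surviving $1$. The result is $0$ if there is no such letter. The numbers of surviving $0$'s and $1$'s are $\varphi_i$ and $\varepsilon_i$.

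**Path realization** [KMN1]. *There is an isomorphism of classical crystals $B(\lambda)\cong\mathcal P(\lambda)$ taking the highest weight element to $(b_k)$.*

We give $\mathcal P(\lambda)$ the affine weights of $B(\lambda)$.

### 2.2. Slices

A column is built in a periodic pattern of unit cubes. We call these cubes *storeys* and number them upwards by $t\in\mathbb Z$. In type A, storey $t$ of column $k$ is one block of colour $t-k \bmod (n+1)$.

In types B and D the period is $2N$, where $N=n-1$ in type B and $N=n$ in type D.

- For $0<|t|<N$, storey $t$ is one block of colour $n-|t|$. It is "supporting" for $t<0$ and "covering" for $t>0$.
- Storey $0$ consists of two half-height $n$-blocks.
- In type D, storey $N$ consists of two half-height $0$-blocks.
- In type B, storey $N$ is the *fork*: a $0$-block and a $1$-block of half depth, one behind the other. They change places from each column to the next.

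A *layer* is a nonempty set of blocks that is bounded above and closed downwards. For a layer $c$, let $c\pm\delta$ be its translates by one period. A *slice* is a chain of layers
$$C=(\cdots\supseteq c_0\supseteq c_1\supseteq c_2\supseteq\cdots),\qquad c_{j+l}=c_j-\delta .$$
In type D at most one layer may end in the middle of storey $0$. The $l$ layers of [KL] are $c_1,\dots,c_l$, numbered here from back to front. The slice $C+\delta$ is the reindexed chain $(c_{j-1})_j$.

A block is always added to the first layer that lacks it, or removed from the last layer that has it, and the change is repeated periodically. These are the layers prescribed in [KL]. If the resulting set is not a layer, the operation gives $0$.

**Splitting (types B and D).** Let $y_t$ be the number of layers ending exactly at the floor of storey $t$, and put $\mu_t=\min(y_t,y_{1-t})$. Call $t$ *receiving* if, modulo $2N$,
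$$0<t\le N\quad\text{(type B)},\qquad -N<t\le0\quad\text{(type D)}.$$
Exactly one of $t$ and $1-t$ is receiving.

To split at a receiving $t$, break the upper half of storey $-t$ off a layer that ends with that full storey. Then place it on a layer that ends at the floor of storey $t$. The layers are chosen as for blocks. This lowers $y_t$ and $y_{1-t}$ by one. The *split form* of $C$ results from doing this $\mu_t$ times for each receiving $t$ modulo $2N$.

**Operators.** In type A, and for $i=0,1$ in type B, $\tilde f_i$ adds the $i$-block and $\tilde e_i$ removes it.

For $i=n$ in type D, suppose some layer ends in the middle of storey $0$. Then $\tilde f_n$ adds the upper $n$-block and $\tilde e_n$ removes the lower one. Otherwise $\tilde f_n$ adds the lower one and $\tilde e_n$ removes the upper one.

We call the remaining colours *paired*. For these, put $t=n-i$ in type B and $t=i-n$ in type D. Let $\beta$ be the $i$-block on the floor of storey $-t$, and $\gamma$ the $i$-block at the ceiling of storey $t$. The rule of [KL] first splits at $t+1$, which cancels $\mu_{-t}$ slots for $\beta$ against as many exposed blocks $\gamma$. It therefore reads
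$$\begin{aligned}&\tilde f_i\text{ adds }\beta\text{ if }y_{-t}>y_{t+1},\text{ and adds }\gamma\text{ otherwise;}\\ &\tilde e_i\text{ removes }\gamma\text{ if }y_{t+1}>y_{-t},\text{ and removes }\beta\text{ otherwise.}\end{aligned}\tag{2}$$
Adding $\beta$ changes $(y_{-t},y_{t+1})$ by $(-1,0)$, and adding $\gamma$ changes it by $(0,1)$. So the operators (2) preserve $\mu_{-t}$.

In all cases $\tilde e_i$ and $\tilde f_i$ are partial inverses and commute with $C\mapsto C+\delta$. An *$i$-string* is a maximal sequence of slices linked by $\tilde f_i$. As usual, $\varepsilon_i(C)$ and $\varphi_i(C)$ are the numbers of times $\tilde e_i$ and $\tilde f_i$ can be applied to $C$.

**Profiles.** A slice is determined modulo $\delta$ by its *profile* $\xi$, which counts $c_1,\dots,c_l$ according to their tops. In type A, $\xi_i$ counts the layers with top colour $i$. In types B and D:

- $\xi_i=y_{i-n}$ and $\bar\xi_i=y_{n+1-i}$ for $n-N<i\le n$;
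- $\xi_0$ counts the layers ending in the middle of storey $0$;
- in type D, $\xi_*$ counts those ending in the middle of storey $N$;
- in type B, $\xi_1$ and $\bar\xi_1$ count those ending in a lone $0$-block and a lone $1$-block, respectively.

The profiles are exactly the nonnegative tuples with sum $l$ that satisfy $\xi_0\le1$ in type D and $\xi_1\bar\xi_1=0$ in type B.

The map $\psi$ from $\mathcal B$ to slices modulo $\delta$ is $\xi=x$ in types A and D. In type B it is
$$\begin{gathered}\xi_i=(x_i-\bar x_i)_++\min(x_{i-1},\bar x_{i-1}),\qquad \bar\xi_i=(\bar x_i-x_i)_++\min(x_{i-1},\bar x_{i-1}),\\ \xi_0=x_0+2\min(x_n,\bar x_n),\end{gathered}$$
where the minimum is omitted for $i=1$.

### 2.3. Walls

The *height* of a layer, split or not, lies in $\frac12\mathbb Z$; a lone half-depth block counts as half a storey. For a slice $C$ standing directly to the left of a slice $C'$, write $C\prec C'$ if the following hold for every $j$.

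- **(W)** The shape of $c_j$ is contained in that of $c'_j$.
- **(P)** (Not imposed in type A.) In the split forms, layer $j$ of $C$ is at most as high as layer $j$ of $C'$, and is strictly lower if its height is an integer.

A *proper wall* is a sequence $Y=(Y_k)_{k\ge0}$ of slices with $Y_{k+1}\prec Y_k$ for all $k$. It is *reduced* if replacing one column $Y_k$ by $Y_k-\delta$ never gives a proper wall.

In the *ground-state wall* $Y_\lambda=(G_k)$, all columns have the same shape and $G_0$ represents $\psi(b_0)$. The set $\mathcal Z(\lambda)$ consists of the proper walls with $Y_k=G_k$ for $k\gg0$. By (W), these are exactly the proper walls obtained by adding finitely many blocks to $Y_\lambda$. In particular, it makes no difference that we have continued the pattern below the floor used in [KL].

Put $\Phi(Y)=(\psi^{-1}Y_k)_k$. The weight of $Y$ is $\lambda-\sum_i k_i\alpha_i$, where $k_i$ counts the $i$-blocks added in layers $1,\dots,l$.

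Let $\bar\varepsilon_i(Y_k)$ and $\bar\varphi_i(Y_k)$ be the numbers of times $\tilde e_i$ and $\tilde f_i$ can be applied to the column $Y_k$ *with the wall remaining proper*. The maps $\tilde e_i,\tilde f_i,\varepsilon_i,\varphi_i$ on walls are given by the signature rule for the word in which column $k$ contributes $1^{\bar\varepsilon_i(Y_k)}0^{\bar\varphi_i(Y_k)}$.

### 2.4. The other three types

The definitions of [KL] in the remaining types amount to *doubling* some colours.

| Type | Start from | Doubled colours | Elements kept | Slices kept |
|---|---|---|---|---|
| $A_{2n-1}^{(2)}$ | B, level $l$ | $n$ | $x_0=0$ | $\xi_0$ even |
| $A_{2n}^{(2)}$ | D, level $l$ | $n$ | $x_0=0$ | $\xi_0=0$ |
| $C_n^{(1)}$ | D, level $2l$ | $0,n$ | $x_0=0$, $x_*$ even | $\xi_0=0$, $\xi_*$ even |

For a doubled colour, replace $\tilde e_i,\tilde f_i$ on $\mathcal B$ and on slices by their squares. Also replace $\lambda_i$ by $2\lambda_i$ in the coordinates of $b_0$, and halve $k_i$. Splitting, $\psi$ and $\prec$ are unchanged. In the last two rows the two half-height $n$-blocks always occur together and form the unit $n$-block of [KL]. For $A_2^{(2)}$ we use the combinatorics of type D with $n=1$.

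### 2.5. Three conventions

We have read the text of [KL] as follows.

1. Condition (P) is not imposed in type A. Otherwise $Y_\lambda$ would not be proper.
2. In type D the cube formed by the two $n$-blocks is split, as in $A_{2n}^{(2)}$. This applies both to the split form and to the rule for colour $n-1$. The text omits this splitting. Without it, $Y_{2\Lambda_n}$ is not proper, and $\psi$ fails to commute with $\tilde f_{n-1}$ at $x_n=\bar x_n=1$, $l=2$.
3. In a split form, a broken half of a fork and a lone half-depth block may stand side by side. The strictest reading of "no free space" would forbid this, and would give $\tilde f_0Y_{\Lambda_0+\Lambda_1}=0$. Our reading agrees with the tables of [KL, Appendix A]; see the remark ending §5.

Once the slice operators are fixed, every reading of "proper" for which the theorem is true gives the same crystal $\mathcal Y(\lambda)$. Indeed, $\mathcal Y(\lambda)$ is then generated from $Y_\lambda$ by applying slice operators in the columns dictated by the path.

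## 3. Proof of the theorem from two local lemmas

**Lemma 1.** *The map $\psi$ is a bijection commuting with all $\tilde e_i$ and $\tilde f_i$.*

**Lemma 2 (threshold lemma).** *Consider slices $C$ and $C'$ in two adjacent columns, with $C$ on the left.*

*(a) There is an integer $\sigma(C,C')$ such that $C+r\delta\prec C'+r'\delta$ if and only if $r-r'\le\sigma(C,C')$.*

*(b) Let $C$ run through an $i$-string $S$, and $C'$ through an $i$-string $S'$. There is $m\in\mathbb Z_{\ge0}\cup\{\infty\}$, depending only on the two strings, such that*
$$C\prec C'\iff\min\bigl(\varphi_i(C),\varepsilon_i(C')\bigr)\ge m .$$

We prove these in §4 and §5. Here we deduce the theorem, for all six types at once.

**Step 1: the ground state.** The wall $Y_\lambda$ satisfies (W), since its columns have the same shape. Outside type A, the formula for $b_0$ gives $y_t=y_{1-t}$ for all $t$. So no layer of the split form has integer height, and (P) holds too.

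Adding anything to $G_{k+1}$, or removing anything from $G_k$, violates (W) for this pair. Hence $\sigma(G_{k+1},G_k)=0$, and Lemma 2(b) gives
$$\varphi_i(G_{k+1})=m=\varepsilon_i(G_k).$$
By Lemma 1, $\Phi(Y_\lambda)$ is the ground-state path.

**Step 2: the bijection.** For $Y\in\mathcal Z(\lambda)$ put $\sigma_k=\sigma(Y_{k+1},Y_k)\ge0$. By Lemma 2(a), once $Y_{k+1}$ and the class of $Y_k$ modulo $\delta$ are given, each value of $\sigma_k$ is attained by exactly one $Y_k$. Starting far to the left, where $Y_k=G_k$, we obtain a bijection
$$\mathcal Z(\lambda)\longrightarrow\mathcal P(\lambda)\times\{\text{finitely supported sequences in }\mathbb Z_{\ge0}\},\qquad Y\mapsto\bigl(\Phi(Y),(\sigma_k)\bigr).\tag{3}$$
Again by Lemma 2(a), a $\delta$ can be removed from column $k$ exactly when $\sigma_k>0$. So $\mathcal Y(\lambda)$ is the fibre over the zero sequence, and $\Phi:\mathcal Y(\lambda)\to\mathcal P(\lambda)$ is bijective.

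**Step 3: signatures.** Fix $i$ and $Y\in\mathcal Z(\lambda)$. Let $m_k$ be the threshold for the strings through $Y_{k+1}$ and $Y_k$, and put $m_{-1}=0$. Replacing $Y_k$ by a slice $C$ of its string leaves the wall proper exactly when $\varepsilon_i(C)\ge m_k$ and $\varphi_i(C)\ge m_{k-1}$. Therefore
$$\bar\varepsilon_i(Y_k)=\varepsilon_i(Y_k)-m_k,\qquad\bar\varphi_i(Y_k)=\varphi_i(Y_k)-m_{k-1}.$$
So the word of $Y$ is obtained from the word (1) of $\Phi(Y)$ by cancelling $m_k$ pairs $01$ in each $J_k$. The surviving letters, and the columns that own them, are the same for both words. By Lemma 1, $\Phi$ commutes with $\tilde e_i,\tilde f_i$ and preserves $\varepsilon_i,\varphi_i$.

**Step 4: the operators preserve every $\sigma_k$.** Apply Lemma 2(b) to $S$ and $S'-r\delta$ for every $r$. This shows that, on $S\times S'$, the number $\sigma(C,C')$ depends only on $\min(\varphi_i(C),\varepsilon_i(C'))$.

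Suppose $\tilde f_i$ acts on column $k$. A $0$ of that column survives, so $\varphi_i(Y_k)>\varepsilon_i(Y_{k-1})$ if $k>0$. Also $\varphi_i(Y_{k+1})\le\varepsilon_i(Y_k)$, since otherwise a $0$ of column $k+1$ would survive as well. Thus lowering $\varphi_i(Y_k)$ by one and raising $\varepsilon_i(Y_k)$ by one changes neither of the two adjacent minima. So $\tilde f_i$ preserves the sequence $(\sigma_k)$.

The same holds for $\tilde e_i$, because by Step 3 it is undone by $\tilde f_i$ acting on the same column. In particular $\mathcal Y(\lambda)\cup\{0\}$ is stable.

**Step 5: weights.** By Steps 1–4 and the path realization, every element of $\mathcal Y(\lambda)$ is obtained from $Y_\lambda$ by operators $\tilde f_i$. Both $Y_\lambda$ and its path have weight $\lambda$, and each $\tilde f_i$ lowers both weights by $\alpha_i$. So $\Phi$ preserves affine weights. ∎

The same argument applies to every fibre of (3). The highest wall in the fibre over $(\sigma_k)$ is $(G_k+\pi_k\delta)$, where $\pi_k=\sum_{j\ge k}\sigma_j$. One period of blocks has weight $\hat\delta$, where $\hat\delta$ is twice the null root for $D_{n+1}^{(2)}$ and the null root otherwise. This gives the following statement; compare [KK] for level one and [T] for type A.

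**Corollary.** $\mathcal Z(\lambda)\cong\bigsqcup_\pi B(\lambda-|\pi|\hat\delta)$, *where $\pi$ runs over all partitions.*

## 4. Proof of Lemma 1

It suffices to consider $\tilde f_i$. In types A and D we have $\xi=x$, and the slice rules are the rules of §2.1. Indeed, for a paired colour in type D,
$$(y_{-t},y_{t+1})=(\bar\xi_{i+1},\xi_{i+1}).$$
Adding $\beta$ is $\bar\xi_{i+1}\to\bar\xi_i$ and adding $\gamma$ is $\xi_i\to\xi_{i+1}$, with $\xi_*$ in place of $\xi_i,\bar\xi_i$ when $i=0$. The other colours are immediate.

In type B the slice rules are as follows.

| Operator | Condition | If it holds | Otherwise |
|---|---|---|---|
| $\tilde f_i$, $1\le i<n$ | $\xi_i>\bar\xi_i$ | $\xi_i\to\xi_{i+1}$ | $\bar\xi_{i+1}\to\bar\xi_i$ |
| $\tilde f_n$ | $\xi_n>\bar\xi_n$ | $\xi_n\to\xi_0$ | $\xi_0\to\bar\xi_n$ |
| $\tilde f_0$ | $\bar\xi_1>\xi_1$ | $\bar\xi_1\to\xi_2$ | $\bar\xi_2\to\xi_1$ |

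The equation $\xi=\psi(x)$ says that $x$ and $\xi$ have the same coordinates
$$\begin{aligned}w_i&=x_i-\bar x_i=\xi_i-\bar\xi_i&&(1\le i\le n),\\ z_i&=\min(x_i,\bar x_i)=\min(\xi_{i+1},\bar\xi_{i+1})&&(1\le i<n),\\ z_n&=x_0+2\min(x_n,\bar x_n)=\xi_0 .\end{aligned}$$
These coordinates identify both $\mathcal B$ and the set of profiles with the set of $(w,z)\in\mathbb Z^n\times\mathbb Z_{\ge0}^n$ such that
$$\textstyle\sum_i|w_i|+2\sum_{i<n}z_i+z_n=l.\tag{4}$$
So $\psi$ is bijective. The table in §2.1 and the table above both give the following description.

| Operator | Effect on $w$ | Only $z_j$ that may change | Result is $0$ exactly when |
|---|---|---|---|
| $\tilde f_i$, $1\le i<n$ | $w_i-1,\ w_{i+1}+1$ | $z_i$ | $z_i=0$, $w_i\le0\le w_{i+1}$ |
| $\tilde f_n$ | $w_n-1$ | $z_n$ | $z_n=0$, $w_n\le0$ |
| $\tilde f_0$ | $w_1+1,\ w_2+1$ | $z_1$ | $z_1=0$, $w_1\ge0$, $w_2\ge0$ |

The one coordinate left unspecified is determined by (4), so the two operators agree.

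Finally, $\xi_0\equiv x_0\pmod2$, and $\xi_*=x_*$ in type D. So $\psi$ matches the subsets in §2.4, and the lemma follows for the other three types. ∎

## 5. Proof of Lemma 2

Primes refer to the right-hand slice $C'$. In part (b), we call an inequality *fixed* if both sides are constant on $S\times S'$. If a fixed inequality required for $C\prec C'$ fails, we take $m=\infty$. So fixed inequalities may be ignored.

### 5.1. Type A

Let $d_t$ be the largest $j$ such that $c_j$ contains storey $t$. Then $C\prec C'$ means $d_t\le d'_t$ for all $t$. Adding $\delta$ raises each $d_t$ by one, and $d'_t-d_t$ is periodic in $t$. This gives (a).

Let storey $t$ of $C'$ have colour $i$. Then so does storey $t+1$ of $C$, and
$$\varphi_i(C)=d_t-d_{t+1},\qquad\varepsilon_i(C')=d'_t-d'_{t+1}.$$
Up to periodicity, the only inequalities that are not fixed are $d_{t+1}\le d'_{t+1}$ and $d_t\le d'_t$. They say that $\varphi_i(C)$ and $\varepsilon_i(C')$, respectively, are at least the constant $d_t-d'_{t+1}$. This gives (b).

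### 5.2. Coordinates for the split form

Now take type B or D. Define
$$\begin{aligned}s_t&=\max\{j:\text{layer }j\text{ of the split form contains part of storey }t\},\\ d_t&=\max\{j:\text{layer }j\text{ of the split form contains all of storey }t\}.\end{aligned}$$
Then $s_t\ge d_t\ge s_{t+1}$, and these numbers drop by $l$ when $t$ increases by $2N$. Let $s_t^\circ,d_t^\circ$ be the same numbers before splitting. By the definition of splitting,
$$(s_t,d_{-t})=\begin{cases}(s^\circ_t+\mu_t,\ d^\circ_{-t}-\mu_t)&\text{if $t$ is receiving,}\\ (s^\circ_t,\ d^\circ_{-t})&\text{otherwise.}\end{cases}\tag{5}$$

Put $\kappa_t=s_t+d_{-t}=s_t^\circ+d_{-t}^\circ$. Then $\kappa_t=\kappa_{-t}$. Indeed $s_t^\circ-d_t^\circ=s_{-t}^\circ-d_{-t}^\circ$, because both sides vanish unless $t\equiv-t\pmod{2N}$.

The number of layers of the split form ending at the floor of storey $t$ is
$$g_t=d_{t-1}-s_t=(y_t-y_{1-t})_+ .$$
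Hence $\min(g_t,g_{1-t})=0$. We rewrite this as
$$s_t=\min(d_{t-1},\ \kappa_t-s_{1-t}),\qquad d_{-t}=\max(s_{1-t},\ \kappa_t-d_{t-1}).\tag{6}$$

In type B, for $i=0,1$, let $\nu_i$ be the largest $j$ such that $c_j$ contains the $i$-block of storey $N$. Then $\{\nu_0,\nu_1\}=\{s_N^\circ,d_N^\circ\}$, so $\kappa_N=\nu_0+\nu_1+l$.

**Lemma 3.** *Let the $i$-blocks lie in storeys $\pm t$ modulo $2N$. Along an $i$-string, $s_u$ and $d_u$ are constant for $u\not\equiv\pm t$. If $i$ is not a colour of the fork, then*
$$\varphi_i=d_{t-1}+d_{-t-1}-\kappa_t,\qquad\varepsilon_i=\kappa_t-s_{1+t}-s_{1-t}.\tag{7}$$
*If $i$ is a colour of the fork, then*
$$\varphi_i=d_{N-1}-\nu_i,\qquad\varepsilon_i=\nu_i-s_{N+1}.\tag{8}$$

*Proof.* For a paired colour choose $t$ as in (2). The unsplit numbers of the other storeys do not change along the string. Among the $\mu$'s, only $\mu_u=\mu_{1-u}$ with $u\equiv\pm t$ can change. If $u$ is receiving, then by (5) this affects only $s_u$ and $d_{-u}$. If $u$ is not receiving, then $i$ is paired and $u\equiv-t$, and the operators (2) preserve $\mu_{-t}$. This proves the first claim.

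Since $\tilde f_i$ raises $\kappa_t$ by one, it suffices for (7) to check that the right-hand sides vanish when $\tilde f_iC=0$ and when $\tilde e_iC=0$, respectively. With $h=s_t-d_t$, they are $h+g_t+g_{-t}$ and $h+g_{1-t}+g_{1+t}$. Their values are as follows.

| Colour | $h$ | $h+g_t+g_{-t}$ | $h+g_{1-t}+g_{1+t}$ |
|---|---|---|---|
| paired, unit blocks | $\mu_t$ | $y_t+(y_{-t}-y_{t+1})_+$ | $y_{1-t}+(y_{t+1}-y_{-t})_+$ |
| paired, half-height blocks | $\xi_0$ (B), $\xi_*$ (D) | $h+2(y_{-t}-y_{t+1})_+$ | $h+2(y_{t+1}-y_{-t})_+$ |
| $n$ in type D | $\xi_0+2\mu_0$ | $\xi_0+2y_0$ | $\xi_0+2y_1$ |

By the rules in §2.2, the entries in the last two columns vanish exactly when the corresponding operator gives $0$.

For the fork, $\nu_i$ runs along the string from $s^\circ_{N+1}$ to $d^\circ_{N-1}$. By (5), splitting changes neither of these numbers. This gives (8). ∎

### 5.3. Properness as linear inequalities

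We claim that $C\prec C'$ is equivalent to
$$d_t\le s'_{t+1}\ \text{ for all }t,\qquad\text{and, in type B,}\quad\nu_0\le\nu'_1,\quad\nu_1\le\nu'_0.\tag{9}$$

Condition (P) says that if a split layer of $C$ fills storey $t$, then the same split layer of $C'$ enters storey $t+1$. This is the first family of inequalities. The last two inequalities are (W) at the fork.

The rest of (W) follows from the first family. That family gives $s_t\le d_{t-1}\le s'_t$ and $d_t\le s'_{t+1}\le d'_t$. Away from the fork, each of $s_t^\circ,d_t^\circ$ is a nondecreasing function of $(s_t,d_t)$. For storey $0$ in type D they are $\lceil\kappa_0/2\rceil$ and $\lfloor\kappa_0/2\rfloor$. For the other storeys, (5) shows that each equals $s_t$ or $d_t$, with the choice depending only on $t$. This proves the claim.

Adding $\delta$ to a slice raises all of its numbers $s_t,d_t,\nu_i$ by one. Up to periodicity, (9) is a finite system. So (a) holds, with $\sigma(C,C')$ the least slack in (9).

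### 5.4. The threshold

Let the $i$-blocks lie in storeys $\pm t$. Write $\varphi=\varphi_i(C)$, $\varepsilon=\varepsilon_i(C')$, $\kappa=\kappa_t$ and $\kappa'=\kappa'_t$. By Lemma 3, all the $s$'s and $d$'s of the neighbouring storeys $\pm t\pm1$ are constant on $S\times S'$. Up to periodicity, the only inequalities in the first family of (9) that are not fixed are
$$d_{-u}\le s'_{1-u}\qquad\text{and}\qquad d_{u-1}\le s'_u\qquad(u=\pm t).$$
Substitute (6) for $d_{-u}$ and for $s'_u$. Apart from the fixed inequalities $s_{1-u}\le s'_{1-u}$ and $d_{u-1}\le d'_{u-1}$, we get
$$\kappa\ \le\ d_{u-1}+s'_{1-u}\ \le\ \kappa'\qquad(u=\pm t).\tag{10}$$

Suppose $i$ is not a colour of the fork. Then the inequalities between the $\nu$'s are fixed. By (7), condition (10) reads
$$\varphi\ge d_{-u-1}-s'_{-u+1},\qquad\varepsilon\ge d_{u-1}-s'_{u+1}\qquad(u=\pm t).$$
So $\varphi$ and $\varepsilon$ are subject to the same two constant lower bounds, and (b) holds with
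$$m=\max(0,\ d_{t-1}-s'_{t+1},\ d_{-t-1}-s'_{-t+1}).$$

Suppose $i$ is a colour of the fork. The numbers $a=d_{N-1}$, $a'=s'_{N+1}$, $q=\nu_{1-i}$ and $q'=\nu'_{1-i}$ are constant. Condition (10) and the last two inequalities of (9) are
$$\nu_i+q\le a+a'\le\nu'_i+q',\qquad\nu_i\le q',\qquad q\le\nu'_i .$$
By (8), $\nu_i=a-\varphi$ and $\nu'_i=a'+\varepsilon$. The four inequalities become, in order,
$$\varphi\ge q-a',\qquad\varepsilon\ge a-q',\qquad\varphi\ge a-q',\qquad\varepsilon\ge q-a'.$$
So (b) holds with
$$m=\max(0,\ q-a',\ a-q').\tag{11}$$

Finally, consider the three types of §2.4. The relation $\prec$ is unchanged, and so are the strings of undoubled colours. For a doubled colour, the table in Lemma 3 shows that the old $\varphi_i$ and $\varepsilon_i$ are even on the slices kept. The new ones are their halves, so (b) holds with $\lceil m/2\rceil$ in place of $m$. This completes the proof of Lemma 2, and of the theorem. ∎

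**Remark.** In the notation of [KL, Appendix A], formula (11) for $i=0$ is
$$m=\max\bigl(0,\ a_2-k,\ \max(a_1,a_2)+a_3-b_1-k\bigr).$$
Subtracting this number from the path values listed there reproduces every wall value tabulated in that appendix.

## References

- [FHKK] Z. Fan, S. Han, S.-J. Kang, Y. R. Kim, *A new Young wall realization of $B(\lambda)$ and $B(\infty)$*, arXiv:2403.11055.
- [H] S. Han, *Closed formulas for energy functions on tensor squares of higher-level perfect crystals in classical affine types*, arXiv:2607.20934.
- [HJKL] S. Han, Y. Jin, S.-J. Kang, D. Laurie, *Young wall models for the level 1 highest weight and Fock space crystals of $U_q(E_6^{(2)})$ and $U_q(F_4^{(1)})$*, arXiv:2402.15829.
- [HKL] J. Hong, S.-J. Kang, H. Lee, *Young wall realization of crystal graphs for $U_q(C_n^{(1)})$*, arXiv:math/0207293.
- [JMMO] M. Jimbo, K. C. Misra, T. Miwa, M. Okado, *Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$*, Comm. Math. Phys. 136 (1991), 543–566.
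- [K1] S.-J. Kang, *Crystal bases for quantum affine algebras and combinatorics of Young walls*, Proc. London Math. Soc. 86 (2003), 29–69.
- [K2] S.-J. Kang, *Young wall model for $A_2^{(2)}$-type adjoint crystals*, arXiv:1709.10232.
- [Ka] M. Kashiwara, *Similarity of crystal bases*, Contemp. Math. 194 (1996), 177–186.
- [KK] S.-J. Kang, J.-H. Kwon, *Crystal bases of the Fock space representations and string functions*, arXiv:math/0403105.
- [KKM] S.-J. Kang, M. Kashiwara, K. C. Misra, *Crystal bases of Verma modules for quantum affine Lie algebras*, Compositio Math. 92 (1994), 299–325.
- [KL] S.-J. Kang, H. Lee, *Higher level affine crystals and Young walls*, arXiv:math/0310430; Algebr. Represent. Theory 9 (2006).
- [KL2] S.-J. Kang, H. Lee, *Crystal bases for quantum affine algebras and Young walls*, J. Algebra 322 (2009).
- [KMN1] S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima, A. Nakayashiki, *Affine crystals and vertex models*, Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 449–484.
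- [KMN2] The same authors, *Perfect crystals of quantum affine Lie algebras*, Duke Math. J. 68 (1992), 499–607.
- [KMOTU] A. Kuniba, K. C. Misra, M. Okado, T. Takagi, J. Uchiyama, *Crystals for Demazure modules of classical affine Lie algebras*, J. Algebra 208 (1998); arXiv:q-alg/9707014.
- [KMPY] M. Kashiwara, T. Miwa, J.-U. H. Petersen, C. M. Yung, *Perfect crystals and $q$-deformed Fock spaces*, Selecta Math. 2 (1996), 415–499.
- [L] H. Lee, *Affine crystals of type $D_n^{(1)}$ and Young walls*, arXiv:math/0404324.
- [T] P. Tingley, *Three combinatorial models for $\widehat{\mathfrak{sl}}_n$ crystals, with applications to cylindric plane partitions*, arXiv:math/0702062.
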